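\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An elementary proof of pointwise convergence for strictly convergent $\BV$ functions
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 26B30, 28A20.
\hfill \break {\it Keywords\,}: metric measure space, bounded variation,
strict convergence, truncation, boxing inequality, Hausdorff content}}
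\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lahti's theorem that, in a complete doubling metric measure space with a Poincar\'e inequality, a sequence converging strictly to $u$ in $\BV(\Om)$ has a subsequence satisfying
$u^\wedge\le\liminf u_i^\wedge\le\limsup u_i^\vee\le u^\vee$
at $\cH$-almost every point of $\Om$. The proof uses neither the structure theory of sets of finite perimeter nor any fine property of $\BV$ functions.
\end{abstract}

\section{Introduction}

Let $\Om$ be an open subset of a complete metric space with a doubling measure and a $(1,1)$-Poincar\'e inequality. A sequence $(u_i)$ converges \emph{strictly} to $u$ in $\BV(\Om)$ if $u_i\to u$ in $L^1(\Om)$ and $\|Du_i\|(\Om)\to\|Du\|(\Om)$. Lahti \cite[Theorem 3.2]{L} proved that along a subsequence, the approximate limits of $u_i$ are then asymptotically confined between those of $u$, outside a set of zero codimension one Hausdorff measure $\cH$. He also obtained uniform convergence, up to small capacity, on compact sets avoiding the jump set \cite[Theorem 3.10]{L}. For the weaker conclusions available under weak* convergence in $\R^n$, see \cite{BL}.

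The proof in \cite{L} is the only one we know of. It first extracts a subsequence along which a countable dense family of level sets converges strictly, and then runs a covering argument on the symmetric differences of these sets. It depends on Ambrosio's theorems \cite[Theorems 5.3 and 5.4]{A}, which represent perimeter by means of $\cH$ and bound the densities on the measure theoretic boundary. It also quotes the finiteness of approximate limits and a comparison of the null sets of Hausdorff content and measure. The uniform result requires, in addition, a quasiopenness theorem and a capacitary weak type estimate.

We reprove both results in full, as Theorems \ref{thm:main} and \ref{thm:uniform}, without any of these tools. All we need about $\BV$ functions is lower semicontinuity, the fact that perimeter is a measure, the coarea formula and the relative isoperimetric inequality. There are two simplifications. First, we truncate at a level $t$ and average over the levels above it. No level set then has to converge strictly, no symmetric differences occur, and we get an estimate for the whole sequence (Proposition \ref{prop:content}). Second, the little that is needed from the structure theory follows from the covering lemma already in use, together with one cutoff (Lemma \ref{lem:small}).

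The covering lemma is a version of Gustin's boxing inequality \cite{G}, proved by the usual method; see \cite{KKST} for metric spaces. From \cite{L} we keep the use of boxing followed by a Borel--Cantelli argument, the sets of uniformly small density (attributed there to Federer), and the idea of using two neighboring levels in the uniform result. The statement of Lemma \ref{lem:small} is a weak form of Ambrosio's theorems, and testing the perimeter by removing part of the set also goes back to \cite{A}; see \cite{EB} for another approach to the density bounds. The good behavior of strict convergence under truncation is folklore.

\section{Preliminaries}

Here we fix the setting and list the standard facts that will be used.

Throughout, $(X,d)$ is a complete metric space and $\mu$ is a Borel regular outer measure with
\[
0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty
\]
for all open balls. Then closed bounded sets are compact, the $5$-covering theorem and Lebesgue's density theorem hold, and $\inf_{x\in A}\mu(B(x,r))>0$ for bounded $A$ and $r>0$; see \cite{BB,H}. We fix an open set $\Om\subset X$ and denote \emph{closed} neighborhoods by $A^r:=\{x\in X:\dist(x,A)\le r\}$.

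For $R>0$, the content $\cH_R(A)$ is the infimum of $\sum_k\mu(B(x_k,r_k))/r_k$ over all finite or countable covers of $A$ by balls of radii $r_k\le R$. It increases as $R$ decreases, and $\cH(A):=\lim_{R\to0}\cH_R(A)$. Both $\cH_R$ and $\cH$ are countably subadditive, and directly from the definition,
\begin{equation}\label{eq:muH}
\mu(A)\le R\,\cH_R(A).
\end{equation}

A Borel function $g\ge0$ is an upper gradient of $f$ if $\int_\gamma g\,ds$ bounds the difference of the values of $f$ at the end points of every rectifiable curve $\gamma$. For $W\subset X$ open and $v\in L^1_\loc(W)$, set
\[
\|Dv\|(W):=\inf\liminf_{k\to\infty}\int_W g_k\,d\mu,
\]
where the infimum runs over locally Lipschitz functions $f_k\to v$ in $L^1_\loc(W)$ and their upper gradients $g_k$ in $W$. This quantity is lower semicontinuous under convergence in $L^1_\loc(W)$. The class $\BV(\Om)$ consists of those $v\in L^1(\Om)$ with $\|Dv\|(\Om)<\infty$. For measurable $E$ we write $P(E,W):=\|D\chi_E\|(W)$, and we let $P(E,A)$ be the infimum of $P(E,W)$ over open $W\supset A$. If $P(E,\Om)<\infty$, then $P(E,\cdot)$ is a finite Radon measure on $\Om$ \cite[Theorem 3.4]{M}. For $v\in L^1_\loc(W)$, the coarea formula \cite[Proposition 4.2]{M} reads
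\begin{equation}\label{eq:coarea}
\|Dv\|(W)=\int_{-\infty}^\infty P(\{v>\tau\},W)\,d\tau .
\end{equation}

We assume a $(1,1)$-Poincar\'e inequality: there are $C_P,\lambda\ge1$ such that
\[
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le \frac{C_Pr}{\mu(B(x,\lambda r))}\int_{B(x,\lambda r)}g\,d\mu
\]
whenever $B=B(x,r)$, $f\in L^1_\loc(X)$ has mean $f_B$ on $B$, and $g$ is an upper gradient of $f$. We use it only through its standard consequence, the relative isoperimetric inequality
\begin{equation}\label{eq:iso}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le 2C_P\,r\,P(E,B(x,\lambda r)).
\end{equation}

Write
\[
\Theta_E(x,r):=\frac{\mu(B(x,r)\cap E)}{\mu(B(x,r))},
\]
and let $O_E$ and $I_E$ be the sets of points where this ratio tends to $0$ and to $1$, respectively, as $r\to0$. The approximate limits of a function $u$ on $\Om$ are
\[
u^\vee(x):=\inf\{t\in\R:\,x\in O_{\{u>t\}}\},\qquad u^\wedge(x):=-(-u)^\vee(x).
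\]
They take values in $[-\infty,\infty]$, and $u^\wedge\le u^\vee$. The jump set is $S_u:=\{u^\wedge<u^\vee\}$, and $\widetilde u:=(u^\wedge+u^\vee)/2$, with the convention $-\infty+\infty=0$.

Capacity appears only in the uniform result. By definition, $\capa_1(A)$ is the infimum of $\|f\|_{L^1(X)}+\|g\|_{L^1(X)}$ over functions $f$ with $f\ge1$ on $A$ and their upper gradients $g$. It is countably subadditive \cite[Theorem 1.27]{BB}, and a Lipschitz cutoff gives $\capa_1(B(x,r))\le 2C_d\,\mu(B(x,r))/r$ for $r\le1$. Taking the union of the balls in a cover, we see that
\begin{equation}\label{eq:cap}
\cH_1(A)<\eps\quad\Longrightarrow\quad \capa_1(U)<2C_d\,\eps\ \text{ for some open }U\supset A.
\end{equation}

\section{The convergence results}

We begin with the pointwise theorem; uniform convergence is treated at the end of the section.

\begin{theorem}\label{thm:main}
Suppose that $u_i\to u$ strictly in $\BV(\Om)$. Then, along a subsequence,
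\[
u^\wedge(x)\le\liminf_{i\to\infty}u_i^\wedge(x)\le\limsup_{i\to\infty}u_i^\vee(x)\le u^\vee(x)
\qquad\text{for $\cH$-almost every }x\in\Om.
\]
\end{theorem}

Since $u^\wedge=u^\vee$ off the jump set, the theorem contains the following.

\begin{corollary}
Along the same subsequence, $\widetilde u_i\to\widetilde u$ at $\cH$-almost every point of $\Om\setminus S_u$.
\end{corollary}

The proof needs two lemmas. The first is the boxing inequality, with the constant $C_0:=2C_PC_d^{1+\lceil\log_2(5\lambda)\rceil}$.

\begin{lemma}\label{lem:box}
Let $P(E,\Om)<\infty$, $0<\sigma\le1/2$, $\rho>0$ and $A^{\lambda\rho}\subset\Om$. Suppose that for each $x\in A$ there are $a,b\in(0,\rho]$ with $\Theta_E(x,a)\le1/2$ and $\Theta_E(x,b)\ge\sigma$. Then
\[
\cH_{5\lambda\rho}(A)\le C_0\,\sigma^{-1}P(E,A^{\lambda\rho}).
\]
\end{lemma}

\begin{proof}
Given $x\in A$, move from $a$ to $b$ in finitely many steps, each changing the radius by a factor of at most $2$. The first step that ends at density at least $\sigma$ starts at density at most $1/2$, so we may assume $1/2\le a/b\le2$. Put $r_x:=\max\{a,b\}$. By doubling, $E$ and its complement each occupy at least the fraction $\sigma/C_d$ of $B(x,r_x)$. Hence \eqref{eq:iso} and doubling give
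\[
\frac{\mu(B(x,5\lambda r_x))}{5\lambda r_x}\le C_0\,\sigma^{-1}P(E,B(x,\lambda r_x)).
\]
Sum this over a disjoint family of the balls $B(x,\lambda r_x)$ whose fivefold enlargements cover $A$.
\end{proof}

Set $\theta:=1/(40\lambda C_0)$. By doubling, we can fix $\delta\in(0,1/4]$ such that
\begin{equation}\label{eq:delta}
\delta\,\mu(B(y,5r))\le\tfrac12\,\mu(B(y,\theta r))\qquad\text{for all }y\in X,\ r>0.
\end{equation}
Fix $x_0\in X$, and for $j\in\N$ and measurable $E$ define
\begin{align*}
\Om_j&:=\{x\in B(x_0,j):\,\dist(x,X\setminus\Om)>1/j\},\\
Z_j(E)&:=\{x\in\Om_j:\,\Theta_E(x,r)\le\delta\ \text{ for all }0<r\le1/j\}.
\end{align*}
The sets $Z_j(E)$ increase with $j$ and cover $O_E\cap\Om$. For $r<1/j$, the neighborhood $Z_j(E)^r$ is a compact subset of $\Om$.

\begin{lemma}\label{lem:small}
If $P(E,\Om)<\infty$ and $Z=Z_j(E)$, then
\[
\text{\rm(i)}\ \ P(E,\overline Z)=0,\qquad\qquad \text{\rm(ii)}\ \ \cH(Z\setminus O_E)=0.
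\]
\end{lemma}

\begin{proof}
(i) We show that cutting $E$ off near $Z$ costs at most half of the perimeter that it saves. Let $0<r<1/(3j)$. For $y\in Z^r$, pick $x\in Z$ with $d(x,y)<2r$. Then $B(y,\theta r)\subset B(x,3r)\subset B(y,5r)$, so $\Theta_E(y,\theta r)\le1/2$ by \eqref{eq:delta}. Thus Lemma \ref{lem:box} applies to $A=I_E\cap Z^r$ with $\rho=\theta r$ and $\sigma=1/2$. Together with Lebesgue's density theorem and \eqref{eq:muH}, it yields
\begin{equation}\label{eq:volume}
\mu(E\cap Z^r)\le\mu(A)\le5\lambda\theta r\cdot2C_0\,P(E,Z^{2r})=\frac r4\,P(E,Z^{2r}).
\end{equation}

Let $W:=\Om\setminus\overline Z$ and $\eta_r:=\min\{1,(2\dist(\cdot,Z)/r-1)_+\}$. The function $\eta_r$ vanishes on $Z^{r/2}$ and has the upper gradient $(2/r)\chi_{F}$, where $F:=\{r/2\le\dist(\cdot,Z)\le r\}$ is a compact subset of $W$. Take locally Lipschitz $f_k\to\chi_E$ in $L^1_\loc(W)$ with upper gradients $g_k$ such that $\int_Wg_k\,d\mu\to P(E,W)$. Extended by zero, the products $\eta_rf_k$ are locally Lipschitz in $\Om$, converge to $\eta_r\chi_E$ in $L^1_\loc(\Om)$, and have the upper gradients $g_k\chi_W+(2/r)|f_k|\chi_F$. Therefore
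\[
\|D(\eta_r\chi_E)\|(\Om)\le P(E,W)+\frac2r\,\mu(E\cap Z^r)\le P(E,W)+\frac12P(E,Z^{2r}).
\]
As $r\to0$, we have $\eta_r\chi_E\to\chi_E$ in $L^1_\loc(\Om)$ by \eqref{eq:volume}. Lower semicontinuity now gives
\[
P(E,W)+P(E,\overline Z)=P(E,\Om)\le P(E,W)+\tfrac12P(E,\overline Z),
\]
and (i) follows.

(ii) For $0<\sigma\le1/2$, let $A_\sigma:=\{x\in Z:\limsup_{r\to0}\Theta_E(x,r)>\sigma\}$. For all small $\rho$, Lemma \ref{lem:box} gives $\cH_{5\lambda\rho}(A_\sigma)\le C_0\sigma^{-1}P(E,Z^{\lambda\rho})$, and this tends to $0$ with $\rho$ by (i). So $\cH(A_\sigma)=0$, and $Z\setminus O_E=\bigcup_{n\ge2}A_{1/n}$.
\end{proof}

The next estimate is where strict convergence enters.

\begin{proposition}\label{prop:content}
Suppose that $u_i\to u$ strictly in $\BV(\Om)$. For all real $t<s$, all $j\in\N$ and all $R>0$,
\[
\lim_{i\to\infty}\cH_R\big(Z_j(\{u>t\})\cap\{u_i^\vee>s\}\big)=0.
\]
\end{proposition}

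\begin{proof}
For $v\in\BV(\Om)$ and compact $F\subset\Om$, the coarea formula \eqref{eq:coarea} gives
\begin{align*}
\int_t^\infty P(\{v>\tau\},F)\,d\tau
=\|Dv\|(\Om)&-\|D\min\{v,t\}\|(\Om)\\
&-\|D\max\{v,t\}\|(\Om\setminus F).
\end{align*}
Along $v=u_i$, the first term on the right converges and the two subtracted terms are lower semicontinuous. Hence
\begin{equation}\label{eq:usc}
\limsup_{i\to\infty}\int_t^\infty P(\{u_i>\tau\},F)\,d\tau\le\int_t^\infty P(\{u>\tau\},F)\,d\tau.
\end{equation}

Write $Z:=Z_j(\{u>t\})$, $A_i:=Z\cap\{u_i^\vee>s\}$ and $m:=(t+s)/2$. Fix $\rho>0$ with $5\lambda\rho<\min\{R,1/j\}$. By Chebyshev's inequality, for all large $i$ we have
\[
\sup_{x\in Z}\Theta_{\{u_i>m\}}(x,\rho)\le\delta+\frac{\|u_i-u\|_{L^1(\Om)}}{(m-t)\inf_{x\in Z}\mu(B(x,\rho))}\le\frac12.
\]
Fix such an $i$. For almost every $\tau\in(m,s)$, the set $E:=\{u_i>\tau\}$ has finite perimeter in $\Om$, and $\Theta_E(\cdot,\rho)\le1/2$ on $A_i$. Moreover, $A_i$ does not meet $O_E$. So by Lemma \ref{lem:small}(ii), $\cH$-almost every $x\in A_i$ lies outside $\bigcup_kZ_k(E)$, that is, $\Theta_E(x,b)>\delta$ for arbitrarily small $b$. Lemma \ref{lem:box} therefore gives
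\[
\cH_R(A_i)\le C_0\,\delta^{-1}P(\{u_i>\tau\},Z^{\lambda\rho}).
\]
Averaging over $\tau\in(m,s)$ and using \eqref{eq:usc}, we obtain
\[
\limsup_{i\to\infty}\cH_R(A_i)\le\frac{C_0}{\delta(s-m)}\int_t^\infty P(\{u>\tau\},Z^{\lambda\rho})\,d\tau.
\]
Since $Z\subset Z_j(\{u>\tau\})$ for $\tau\ge t$, Lemma \ref{lem:small}(i) shows that the integrand tends to $0$ as $\rho\to0$, for almost every $\tau$. It is dominated by the integrable function $P(\{u>\tau\},\Om)$, so the integral tends to $0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enumerate the triples $(t,s,j)$ with $t<s$ rational and $j\in\N$. By Proposition \ref{prop:content}, we can pass to a subsequence such that
\[
\cH_{1/i}\big(Z_j(\{u>t\})\cap\{u_i^\vee>s\}\big)\le2^{-i}
\]
for each $i$ and each of the first $i$ triples, and such that the same holds with $-u_i,-u$ in place of $u_i,u$. For a given triple and all large $l$, the set
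\[
N_l(t,s,j):=Z_j(\{u>t\})\cap\bigcup_{i\ge l}\{u_i^\vee>s\}
\]
then satisfies
\begin{equation}\label{eq:tail}
\cH_{1/l}(N_l(t,s,j))\le2^{1-l}.
\end{equation}
Thus $\cH(\bigcap_lN_l(t,s,j))=0$.

If $u^\vee(x)<\limsup_iu_i^\vee(x)$, choose rationals $t<s$ strictly between these two values. Then $x\in O_{\{u>t\}}$, so $x\in Z_j(\{u>t\})$ for some $j$, and hence $x\in\bigcap_lN_l(t,s,j)$. There are countably many triples, so $\limsup_iu_i^\vee\le u^\vee$ holds $\cH$-almost everywhere in $\Om$. The same conclusion for $-u_i,-u$ is the first inequality of the theorem, and the middle one is trivial.
\end{proof}

The subsequence just constructed also gives uniform convergence. This takes one more lemma, which concerns only the limit function.

\begin{lemma}\label{lem:compact}
Let $u\in\BV(\Om)$ and let $K\subset\Om\setminus S_u$ be compact. Then
\begin{itemize}
\item[\rm(i)] $\cH_1(K\cap\{|\widetilde u|>M\})\to0$ as $M\to\infty$;
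\item[\rm(ii)] $\cH_1\big((K\cap\{\widetilde u<t\})\setminus Z_j(\{u>s\})\big)\to0$ as $j\to\infty$, whenever $t<s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $0<\rho\le1/(5\lambda)$ with $K^{\lambda\rho}\subset\Om$. For large $\tau$, Chebyshev's inequality gives $\Theta_{\{u>\tau\}}(\cdot,\rho)\le1/2$ on $K$. Also $K\cap\{\widetilde u>\tau\}\subset I_{\{u>\tau\}}$. By Lemma \ref{lem:box},
\[
\cH_1(K\cap\{\widetilde u>\tau\})\le2C_0P(\{u>\tau\},\Om).
\]
The left side is decreasing in $\tau$ and the right side is integrable, so the left side tends to $0$. The same applies to $-u$.

(ii) Choose $t<\tau_1<\tau_2<s$ such that the sets $E_k:=\{u>\tau_k\}$ have finite perimeter in $\Om$. Lemma \ref{lem:small}(i), applied to $\Om\setminus E_1$ and to $E_2$, gives
\[
P(E_1,\{u^\wedge>\tau_1\})=0=P(E_2,\{u^\vee<\tau_2\}).
\]
These two null sets cover $K$, because $u^\wedge=u^\vee$ on $K$. Given $\eps>0$, we can thus cover $K$ by open sets $V_1,V_2\subset\Om$ with $P(E_k,V_k)<\eps$, and then write $K=K_1\cup K_2$ with $K_k\subset V_k$ compact.

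Let $j\ge5\lambda$ be so large that $K\subset\Om_j$ and $K_k^{\lambda/j}\subset V_k$ for $k=1,2$, and let $A_j$ be the set in (ii). For both values of $k$, each $x\in A_j$ lies in $O_{E_k}$ and satisfies $\Theta_{E_k}(x,b)>\delta$ for some $b\le1/j$. Applying Lemma \ref{lem:box} to $E_k$ and $A_j\cap K_k$ with $\rho=1/j$, we get $\cH_1(A_j)\le2C_0\delta^{-1}\eps$.
\end{proof}

\begin{theorem}\label{thm:uniform}
Suppose that $u_i\to u$ strictly in $\BV(\Om)$. Then a subsequence has the following property. For every compact $K\subset\Om\setminus S_u$ and every $\eps>0$, there are $l\in\N$ and an open set $U\subset X$ with $\capa_1(U)<\eps$ such that
\[
\widetilde u-\eps\le u_i^\wedge\le u_i^\vee\le\widetilde u+\eps\qquad\text{on }K\setminus U,\text{ for all }i\ge l.
\]
\end{theorem}

\begin{proof}
Use the subsequence from the proof of Theorem \ref{thm:main}. By symmetry and \eqref{eq:cap}, it suffices to prove the last inequality outside a set of arbitrarily small $\cH_1$-content. Fix a rational $h\in(0,\eps/3]$. Given $M>0$, let $T$ be the finite set of integer multiples of $h$ in $[-M,M+h]$. Discard from $K$ the set $\{|\widetilde u|>M\}$ and, for each $t\in T$, the sets
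\[
\{\widetilde u<t\}\setminus Z_j(\{u>t+h\})\qquad\text{and}\qquad N_l(t+h,t+2h,j).
\]
By Lemma \ref{lem:compact} and \eqref{eq:tail}, the content of the discarded part of $K$ is as small as we wish if we choose first $M$, then $j$, and then $l$ large.

For a remaining point $x$, take $t\in T$ with $t-h\le\widetilde u(x)<t$. Then $x\in Z_j(\{u>t+h\})$, and so $u_i^\vee(x)\le t+2h\le\widetilde u(x)+\eps$ for all $i\ge l$.
\end{proof}

Applying the theorem with $2^{-k}\eps$, $k\ge1$, and taking the union of the exceptional sets, we obtain the following.

\begin{corollary}
Along the same subsequence, for every compact $K\subset\Om\setminus S_u$ and every $\eps>0$, we have $\widetilde u_i\to\widetilde u$ uniformly on $K\setminus U$ for some open set $U$ with $\capa_1(U)<\eps$.
\end{corollary}

\section{Examples}

The sharpness of Theorems \ref{thm:main} and \ref{thm:uniform} is discussed in \cite[Section 4]{L}. We add two examples that explain the form of Proposition \ref{prop:content}. In both, $X=\Om=\R$ with Lebesgue measure, so that $\cH_1(A)\ge2$ for every nonempty set $A$.

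\begin{example}
The set $Z_j(\{u>t\})$ cannot be replaced by $\{u^\vee<t\}$. The functions $u_i:=\chi_{(-1/i,1)}$ converge strictly to $u:=\chi_{(0,1)}$, but
\[
\{u^\vee<1/3\}\cap\{u_i^\vee>2/3\}=[-1/i,0)
\]
is never empty.
\end{example}

\begin{example}
The gap between $t$ and $s$ is needed. The functions $u_i:=i^{-1}\chi_{(0,1)}$ converge to $u:=0$ even in the $\BV$ norm, yet $Z_j(\{u>0\})\cap\{u_i^\vee>0\}=[0,1]$ for every $i$, once $j$ is large.
\end{example}

\end{document}
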